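\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Full}{\mathsf{Full}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\id}{\mathsf{id}}

\title{Small Rezk Completions and Small Complete Categories\\ in Realizability Topoi}
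\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an elementary topos, the Rezk completion of an internal category is its stack completion, which need not be an internal category again.
We determine exactly when it is, in every topos that arises from a tripos on $\Set$.
The condition is that the automorphism groups of the category are separated for one particular local operator.
In the effective topos, this is an operator introduced by Pitts in 1981.

We deduce that every nontrivial realizability topos contains an internal category that is \emph{strongly} complete and is not a preorder.
The small complete categories found by Hyland and by Hyland, Robinson and Rosolini are complete only in a weak sense.
More precisely, we show that every tripos topos has a largest impredicative universe, and we identify it.
We also characterize the tripos topoi that satisfy Lawvere's axiom of stack completions.
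The effective topos is not among them.
\end{abstract}

\section{Introduction}

Without the axiom of choice, knowing that every diagram has a limit does not provide an operation that assigns limits to diagrams.
The Rezk completion \cite{AKS} removes this difficulty: it replaces a category by a weakly equivalent one in which objects that are unique up to unique isomorphism can be chosen.
It has a price.
The construction by presheaves enlarges the category, and the construction by higher inductive types yields a type of objects that is not a set.

In an elementary topos $\EE$, the presheaf construction turns an internal category into a stack over $\EE$.
We say that the Rezk completion is \emph{small} if this stack is again an internal category.
Whether this happens is at the heart of two old problems.

The first concerns Lawvere's \emph{axiom of stack completions}, which asserts that all Rezk completions are small.
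It holds in Grothendieck topoi, by arguments that use their infinite colimits.
These arguments do not apply to realizability topoi.

The second concerns infinite limits.
Classically, a small complete category is a preorder \cite{Freyd}.
In the effective topos, the modest sets form an internal category which is not a preorder and whose Rezk completion is complete \cite{Hyland,HRR}.
But the internal category itself is only \emph{weakly} complete: its limits exist in the internal logic, and they are not in general given by functors \cite{HRR,Robinson}.
One thus has a category that is small and a completion that is complete.
To our knowledge, it has remained open whether any topos contains a category, other than a preorder, that has both properties.

In this work, we give a necessary and sufficient condition for a Rezk completion to be small, valid in every topos obtained by the tripos-to-topos construction over $\Set$.
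It settles both problems for realizability topoi, with opposite outcomes.
The axiom of stack completions fails, already for the category of quotients of a two-element set.
Nevertheless, strongly complete small categories that are not preorders exist.

\subsection{Prior Work}

Stack completions of internal categories were studied by Bunge and Par\'e \cite{BP} and by Bunge \cite{Bunge}.
For Lawvere's axiom see \cite{BH}, and for its validity in Grothendieck topoi see \cite{JT}.
Ahrens, Kapulkin and Shulman \cite{AKS} introduced the Rezk completion as the counterpart of this construction in univalent foundations.

Our starting point is the work of Wullaert and van der Weide \cite{WW}.
Motivated by the tripos-to-topos construction, they show that the finitary structure of a topos passes to its Rezk completion.
They treat infinite limits under a choice principle, and they point out the growth in size caused by the presheaf construction.
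We study size and infinite limits for the categories that live \emph{inside} a tripos topos.

\subsection{Overview and Contributions}

\begin{enumerate}
\item Section~\ref{sec:background} fixes the definitions and reformulates smallness as an embedding property.
\item Section~\ref{sec:size} proves the characterization of small Rezk completions (Theorem~\ref{thm:main}).
Both directions come down to colouring infinite directed graphs.
\item Section~\ref{sec:complete} identifies the largest impredicative universe of a tripos topos, and the possible hom-objects of strongly complete internal categories (Theorem~\ref{thm:universe}).
In a realizability topos, this gives a strongly complete internal full subcategory that contains the natural numbers (Corollary~\ref{cor:hyland}).
\item Section~\ref{sec:asc} determines the tripos topoi that satisfy the axiom of stack completions (Theorem~\ref{thm:asc}).
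\end{enumerate}

\subsection{Foundations}

The metatheory is ZFC.
Arguments inside a topos are carried out in its internal logic, which has unique choice but neither choice nor excluded middle.
A \emph{family} over $J$ is a morphism $M\to J$, with fibres written $M_j$.
A morphism $M\to Y$ is \emph{fibrewise injective} if $M\to J\times Y$ is monic.
We write $\omega$ for the set of natural numbers and $\NN$ for the natural numbers object of a topos.
The proofs have not been formalized.

\section{On the Rezk Completion in a Topos}
\label{sec:background}

\paragraph{The Rezk completion.}
Let $\CC$ be an internal category in an elementary topos $\EE$, with object of objects $\CC_0$ and object of morphisms $\CC_1$.
Its \emph{externalization} $[\CC]$ is the indexed category in which the objects of $[\CC](J)$ are the morphisms $J\to\CC_0$.

A \emph{family of presheaves} over $J$ is a family $F\to J\times\CC_0$, with fibres $F_j(c)$, together with a unital and associative action that sends $x\in F_j(c)$ and $a:c'\to c$ to $x\cdot a\in F_j(c')$.
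An element $u\in F_j(c)$ is \emph{universal} if $a\mapsto u\cdot a$ is a bijection $\CC(c',c)\to F_j(c')$ for all $c'$.

\begin{definition}
The \textbf{Rezk completion} of $\CC$ is the indexed category $\RC(\CC)$ whose fibre over $J$ is the category of those families of presheaves $F$ over $J$ for which, internally, every $F_j$ has a universal element.
It is \textbf{small} if it is equivalent, as an indexed category, to $[\DD]$ for some internal category $\DD$.
\end{definition}

This is the construction of \cite{AKS} read in $\EE$.
It is also the stack completion of $[\CC]$ for the topology of epimorphisms \cite{Bunge}.
If it is small, then the Yoneda embedding comes from an internal functor $\CC\to\DD$.
That functor is a \emph{weak equivalence}: internally, it is fully faithful and essentially surjective.

\begin{example}[Full subcategories]
\label{ex:full}
A family $\El\to U$ defines an internal category $\Full(\El)$ whose objects are the $u\in U$ and whose morphisms are the functions $\El_u\to\El_v$.
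Its Rezk completion is equivalent to the indexed full subcategory of the slices $\EE/J$ on the families $M$ that satisfy $\forall j\,\exists u.\ M_j\cong\El_u$.

Indeed, the functor that sends $M$ to the presheaves $u\mapsto M_j^{\El_u}$ has a left adjoint, the fibrewise tensor product with $\El$.
These functors exchange $\El_u$ and the presheaf represented by $u$, and the unit and counit are invertible at these objects.
Since invertibility can be checked in the internal logic, the adjunction restricts to the stated equivalence.
\end{example}

\paragraph{Frames.}
For $F\in\RC(\CC)(J)$, let $\Fr(F)\to J$ be the family of \emph{frames}, that is, triples $(j,c,u)$ with $u\in F_j(c)$ universal.
Every fibre is inhabited.
For a frame $t$, we write $c_t$ and $u_t$ for its last two components.

\begin{lemma}
\label{lem:frames}
$\RC(\CC)$ is small if and only if there is an object $Y$ such that, for every $J$ and every $F\in\RC(\CC)(J)$, there is a fibrewise injective morphism $\Fr(F)\to Y$.
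\end{lemma}

\begin{proof}
Suppose $\RC(\CC)\simeq[\DD]$, and let $G\in\RC(\CC)(\DD_0)$ correspond to the identity of $\DD_0$.
Every $F$ is a pullback of $G$, so $\Fr(F)$ is a pullback of $\Fr(G)$.
Take $Y=\Fr(G)$.

Conversely, let $Y$ be given, and put $Z=\Omega^{Y\times\CC_1}$.
Using power objects, form the object $U$ of all presheaves on $\CC$ that have a universal element and whose set of elements is a subset of $Z$.
Let $G\in\RC(\CC)(U)$ be the tautological family.

Let $F\in\RC(\CC)(J)$, and let $f:\Fr(F)\to Y$ be fibrewise injective.
Send $x\in F_j(c)$ to
\[
\{(f(t),a)\mid t\in\Fr(F)_j,\ a:c\to c_t,\ u_t\cdot a=x\}\in Z .
\]
This set is inhabited.
For fixed $j$, any one of its members determines $t$ and $a$, and hence $c$ and $x$.
So we have an injection $\sum_c F_j(c)\to Z$ for each $j$.
Transporting the presheaf structure to its image defines $\chi:J\to U$ with $F\cong\chi^*G$.

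Let $\DD$ have $U$ as its object of objects, and the natural transformations $G_u\to G_v$ as its morphisms.
The indexed functor $[\DD]\to\RC(\CC)$ given by $\chi\mapsto\chi^*G$ is fully faithful by construction, and we have shown that it is essentially surjective in every fibre.
\end{proof}

\paragraph{Tripos topoi.}
We use only the following properties of the tripos-to-topos construction.

\begin{definition}
A \textbf{tripos topos} is an elementary topos $\EE$ with a functor $\Delta:\Set\to\EE$ such that:
\begin{enumerate}
\item[(T1)] $\Delta$ preserves finite limits;
\item[(T2)] every object $X$ has a \emph{presentation}, that is, an epimorphism $Q\to X$ from a subobject $Q$ of some $\Delta W$;
\item[(T3)] there are a set $\Sigma$ and a subobject $\tr\subseteq\Delta\Sigma$ such that every subobject $H$ of every $\Delta S$ is the pullback of $\tr$ along $\Delta\varphi$, for some function $\varphi:S\to\Sigma$.
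\end{enumerate}
In (T3), we say that $\varphi$ \emph{codes} $H$.
\end{definition}

The topos constructed from any tripos on $\Set$ has these properties, where $\Delta$ is the constant objects functor and $\tr$ is the generic predicate \cite{HJP,Pitts81,Pitts02}.
\textbf{From now on, $(\EE,\Delta)$ is a tripos topos.}

We use the same symbol for a function or relation on sets and for its image under $\Delta$.
Surjections of sets split, so $\Delta$ preserves images.
Consequently, an implication between formulas built from equations, relations, $\wedge$ and $\exists$ that holds in $\Set$ also holds for the $\Delta$-images.
We call this \emph{transfer}.
It does not apply to disjunctions.

By (T3), $\Delta\emptyset$ has only one subobject, so it is initial.
Hence zero and successor on $\Delta\omega$ are disjoint monomorphisms, and $\EE$ has a natural numbers object.
Define $n\mapsto\bar n:\NN\to\Delta\omega$ by recursion, so that it preserves zero and successor.
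By induction it preserves addition, and hence the strict order.

\begin{example}[Realizability topoi]
\label{ex:rt}
Let $A$ be a partial combinatory algebra with more than one element, and let $\RT(A)$ be its realizability topos.
The effective topos is the case of Kleene's first algebra.
We recall some standard facts \cite{vO08}.
The functor $\Delta$, usually written $\nabla$, is right adjoint to the global sections functor $\Gamma$, and it identifies $\Set$ with the $\neg\neg$-sheaves.
The $\neg\neg$-separated objects are the \emph{assemblies}, that is, sets whose elements carry nonempty sets of realizers.
In $\Delta S$, all elements have the same realizers.
An assembly is \emph{modest} if distinct elements have no common realizer.
In particular, $\NN$ is modest.
\end{example}

\section{On the Size of the Rezk Completion}
\label{sec:size}

\begin{definition}
For $k\in\Delta\omega$, let $B(k)$ be the proposition $\exists n\in\NN.\ k\le\bar n$.
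A proposition $q$ is \textbf{Pitts-closed} if
\[
\forall k\in\Delta\omega.\ (B(k)\to q)\to q .
\]
An object is \textbf{Pitts-separated} if $x=y$ is Pitts-closed for all its elements $x$ and $y$.
\end{definition}

These are the closed propositions and the separated objects for the least local operator that makes $B\subseteq\Delta\omega$ dense.
In the effective topos, that operator goes back to Pitts' thesis \cite{Pitts81}; see also \cite{LvO,vO14}.
We only use the displayed formula.

\begin{theorem}
\label{thm:main}
Let $\CC$ be an internal category in a tripos topos.
The following are equivalent:
\begin{enumerate}
\item the Rezk completion of $\CC$ is small;
\item internally, the proposition $g=\id$ is Pitts-closed for every automorphism $g$ in $\CC$.
That is, all automorphism groups of $\CC$ are Pitts-separated.
\end{enumerate}
\end{theorem}

We prove the two implications in Sections~\ref{sec:suff} and~\ref{sec:nec}.
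Both use the following terminology.
A \emph{graph} is a set with a binary relation $R$, whose members are called \emph{arcs}.
A \emph{walk} is a finite sequence of vertices $x_0,\dots,x_n$ in which each step is marked as \emph{forward}, with $R(x_i,x_{i+1})$, or as \emph{backward}, with $R(x_{i+1},x_i)$.
Its \emph{net length} is the number of forward steps minus the number of backward steps.
It is \emph{directed} if all steps are forward, and \emph{closed} if $x_0=x_n$.
The same definitions apply inside $\EE$, with $n\in\NN$.

\subsection{Constructing a Small Completion}
\label{sec:suff}

By Lemma~\ref{lem:frames}, we have to distinguish frames using a supply of labels that does not depend on the family.
The idea is to label a frame by its position relative to a reference frame.
Reference frames can be chosen in $\Set$.
The difficulty is to prove in $\EE$ that the chosen frame lies in the correct fibre.
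For this we join it to the given frame by a walk whose shape depends on a single, sufficiently large, number.

\paragraph{A colouring lemma.}
We compose relations from left to right.
Write $R^m$ for the $m$-fold composite of $R$ and $R^{-m}$ for its converse, and put
\[
A_m=R^mR^mR^{-m}R^{-m},\qquad Z_m=R^{-m}(A_m)^mR^m .
\]
Thus $A_m(x,y)$ says that some vertex is reached from both $x$ and $y$ by directed walks of length $2m$.

\begin{lemma}
\label{lem:colour}
For every graph $(S,R)$ in $\Set$, there are functions $\chi,\ell:S\to\omega$ and $r:S\to S$ such that, whenever $R(s,s')$ and $\chi(s)=\chi(s')$, we have
\[
r(s)=r(s')\qquad\text{and}\qquad Z_m(s,r(s))\ \text{ for all } m\ge\ell(s).
\]
\end{lemma}

\begin{proof}
Let $\alpha(s),\beta(s)\in\omega\cup\{\infty\}$ be the suprema of the lengths of the directed walks that start, respectively end, at $s$.
Let $S^\circ$ be the set of vertices at which both are $\infty$.
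An arc $(s,s')$ satisfies $\alpha(s)\ge\alpha(s')+1$ and $\beta(s')\ge\beta(s)+1$.
So if $\alpha$ and $\beta$ take the same values at both ends of an arc, then both ends lie in $S^\circ$.

For $s,s'\in S^\circ$, write $s\approx s'$ if they are joined by a walk of net length $0$ within $S^\circ$.
This is an equivalence relation.
If $(s,s')$ and $(t,t')$ are arcs within $S^\circ$, then $s\approx t$ if and only if $s'\approx t'$.
Hence each class has arcs to at most one class and from at most one class.
We can therefore colour the classes with three colours so that distinct adjacent classes have distinct colours.

Let $\chi(s)$ encode $\alpha(s)$, $\beta(s)$ and, if $s\in S^\circ$, the colour of the class of $s$.
Then an arc whose ends have the same value of $\chi$ lies within one class.
Choose a representative of each class.
For $s\in S^\circ$, let $r(s)$ be the representative of its class, and let $\ell(s)$ be the number of steps of a walk witnessing $s\approx r(s)$.
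Define $r$ and $\ell$ arbitrarily elsewhere.

It remains to prove $Z_m(s,r(s))$ for $s\in S^\circ$ and $m\ge\ell=\ell(s)$.
Let $s=v_0,\dots,v_\ell=r(s)$ be the walk, and let $h_i$ be the net length of its first $i$ steps.
Then $|h_i|\le m$ and $h_0=h_\ell=0$.
Since $v_i\in S^\circ$, there is a directed walk $L_i(-m),\dots,L_i(m)$ in $S$ with $L_i(h_i)=v_i$.
Put $b_i=L_i(-m)$.

Suppose the step from $v_i$ to $v_{i+1}$ is forward.
Follow $L_i$ up to $v_i$, take that step, and continue along $L_{i+1}$.
This is a directed walk of length $2m$ from $b_i$ to $L_{i+1}(m)$, so $A_m(b_i,b_{i+1})$.
For a backward step, exchange the roles of $i$ and $i+1$.
We also have $A_m(b_\ell,b_\ell)$, so $(A_m)^m(b_0,b_\ell)$.
Finally, $R^m(b_0,s)$ and $R^m(b_\ell,r(s))$, which gives $Z_m(s,r(s))$.
\end{proof}

\paragraph{The labelling.}

\begin{proposition}
\label{prop:label}
For every object $X$ there is an object $Y$ with the following property.
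Let $p:T\to J$ and $d:T\times_JT\to X$ be morphisms such that, internally, $d(t,v)=d(t',v)$ implies $t=t'$.
Then there is $f:T\to Y$ such that, internally,
\[
p(t)=p(t')\ \wedge\ f(t)=f(t')\ \longrightarrow\ \exists k\in\Delta\omega.\ (B(k)\to t=t').
\]
\end{proposition}

\begin{proof}
Choose a presentation $\mu:Q\to X$ with $Q\subseteq\Delta W$.
Put
\[
K=\omega^\Sigma\times\Sigma^{\Sigma\times W},\qquad Y=\Omega^{\Delta K}.
\]
Given $p$ and $d$, choose a presentation $e:P\to T$ with $P\subseteq\Delta S$.
Define
\begin{align*}
\Eq(s,v)\ &:\Longleftrightarrow\ s,v\in P\ \wedge\ p(es)=p(ev),\\
D(s,v,w)\ &:\Longleftrightarrow\ \Eq(s,v)\ \wedge\ w\in Q\ \wedge\ d(es,ev)=\mu(w).
\end{align*}
The relation $\Eq$ is symmetric and transitive.
Let $\varepsilon:S\times S\to\Sigma$ code $\Eq$, and let $\delta:S\times S\times W\to\Sigma$ code $D$.

\emph{In $\Set$.}
For $\sigma\in\Sigma$, apply Lemma~\ref{lem:colour} to the relation $R_\sigma=\{(x,y)\mid\varepsilon(x,y)=\sigma\}$.
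We obtain $\chi_\sigma$, $\ell_\sigma$ and $r_\sigma$, and we write $A_{\sigma,m}$ and $Z_{\sigma,m}$ for the associated relations.
Define $\gamma:S\to K$ by
\[
\gamma(s)=\bigl(\sigma\mapsto\chi_\sigma(s),\ (\sigma,w)\mapsto\delta(s,r_\sigma(s),w)\bigr).
\]
Suppose $\gamma(s)=\gamma(s')$, and put $\sigma=\varepsilon(s,s')$ and $v=r_\sigma(s)$.
Then $(s,s')$ is an arc of $R_\sigma$ whose ends have the same value of $\chi_\sigma$.
So $r_\sigma(s')=v$, and for all $w\in W$ and $m\in\omega$ we have
\begin{equation}
\label{eq:transfer}
\delta(s,v,w)=\delta(s',v,w),\qquad\qquad \ell_\sigma(s)\le m\ \to\ Z_{\sigma,m}(s,v).
\end{equation}

\emph{In $\EE$.}
When we apply $\Delta$, we treat all subscripts and exponents as arguments of the function or relation concerned.
Define
\[
f(t)=\{\gamma(s)\mid s\in P,\ es=t\}\subseteq\Delta K .
\]
Assume $p(t)=p(t')$ and $f(t)=f(t')$.
Then there are $s,s'\in P$ with $es=t$, $es'=t'$ and $\gamma(s)=\gamma(s')$.
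Put $\sigma=\varepsilon(s,s')$, $v=r_\sigma(s)$ and $k=\ell_\sigma(s)$.
Since $\Eq(s,s')$ holds, so does $\tr(\sigma)$.
By transfer, \eqref{eq:transfer} holds for all $w\in\Delta W$ and $m\in\Delta\omega$.

Call a relation $\Theta$ on $\Delta S$ \emph{sound} if $\Theta(x,y)$ implies $\Eq(s,x)\leftrightarrow\Eq(s,y)$.
Equality is sound, and so are composites and converses of sound relations.
The relation $R_\sigma$ is sound, because $\varepsilon(x,y)=\sigma$ and $\tr(\sigma)$ give $\Eq(x,y)$.
The recursion equations for powers of relations, and the definitions of $A$ and $Z$, use only $\wedge$ and $\exists$, so they transfer.
By induction on $n\in\NN$, every $R_\sigma^{\bar n}$ is sound, and hence so is every $A_{\sigma,\bar n}$.
By induction on $i\in\NN$, every $(A_{\sigma,\bar n})^{\bar\imath}$ is sound.
Hence every $Z_{\sigma,\bar n}$ is sound.

Now assume $B(k)$, say $k\le\bar n$.
Then $Z_{\sigma,\bar n}(s,v)$ by \eqref{eq:transfer}.
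Since $\Eq(s,s)$, soundness gives $\Eq(s,v)$.
As $\mu$ is surjective, there is $w$ with $D(s,v,w)$.
By \eqref{eq:transfer}, we also have $D(s',v,w)$.
Thus $d(t,ev)=\mu(w)=d(t',ev)$, and so $t=t'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $2\Rightarrow1$]
Let $Y$ be given by Proposition~\ref{prop:label} for $X=\CC_1$, and let $F\in\RC(\CC)(J)$.
For frames $t,v$ in the same fibre, let $d(t,v):c_t\to c_v$ be the unique morphism with $u_v\cdot d(t,v)=u_t$.
It is an isomorphism, and together with $v$ it determines $t$.
So the proposition provides $f:\Fr(F)\to Y$.

We claim that $t\mapsto(f(t),c_t)\in Y\times\CC_0$ is fibrewise injective.
Let $t,t'$ be frames in the same fibre with the same image.
Then $g=d(t,t')$ is an automorphism, and $g=\id$ if and only if $t=t'$.
By the proposition, there is $k$ with $B(k)\to g=\id$.
By hypothesis, $g=\id$.
Hence $\RC(\CC)$ is small by Lemma~\ref{lem:frames}.
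\end{proof}

\subsection{The Obstruction}
\label{sec:nec}

For the converse, we twist a representable presheaf by an automorphism $g$ along the arcs of a graph.
The graph has to be too large to be labelled, and its closed walks of nonzero net length have to be long.

Consider a sequence of graphs $(V_k)_{k\in\omega}$ in $\Set$, with disjoint union $(V,R)$.
For $k\in\Delta\omega$, we write $(\Delta V)_k$ for the fibre of $\Delta V\to\Delta\omega$.
We call the sequence \emph{$\kappa$-uncolourable} if, for each $k\in\omega$, every function from $V_k$ to a set of cardinality at most $\kappa$ identifies the ends of some arc.

\begin{lemma}
\label{lem:pigeon}
For every object $Y$ there is an infinite cardinal $\kappa$ such that the following holds internally, for every $\kappa$-uncolourable sequence of graphs.
For all $k\in\Delta\omega$ and all $h:(\Delta V)_k\to Y$, there is an arc $(x,y)$ in $(\Delta V)_k$ with $h(x)=h(y)$.
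\end{lemma}

\begin{proof}
Choose a presentation $\mu:Q\to Y$ with $Q\subseteq\Delta W$, and an infinite $\kappa\ge|\Sigma^W|$.
Given the sequence of graphs, choose a presentation $s\mapsto(k_s,h_s)$ of the object of all pairs $(k,h)$, with domain $P\subseteq\Delta S$.
Let $\varphi:S\times V\times W\to\Sigma$ code the relation
\[
H(s,x,w)\ :\Longleftrightarrow\ s\in P\ \wedge\ x\in(\Delta V)_{k_s}\ \wedge\ w\in Q\ \wedge\ h_s(x)=\mu(w).
\]
In $\Set$, for each $s\in S$ and $k\in\omega$, choose an arc $(x_{s,k},y_{s,k})$ of $V_k$ such that
\[
\varphi(s,x_{s,k},w)=\varphi(s,y_{s,k},w)\quad\text{for all }w\in W .
\]
Internally, let $(k,h)=(k_s,h_s)$, and put $x=x_{s,k}$ and $y=y_{s,k}$.
By transfer, $(x,y)$ is an arc in $(\Delta V)_k$, and $H(s,x,w)\leftrightarrow H(s,y,w)$ for all $w$.
Taking $w\in Q$ with $\mu(w)=h(x)$ gives $h(x)=h(y)$.
\end{proof}

The graphs in the next lemma are the shift graphs of Erd\H{o}s and Hajnal \cite{EH}.

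\begin{lemma}
\label{lem:shift}
For every infinite $\kappa$ there is a $\kappa$-uncolourable sequence of graphs such that the following holds internally.
If $(\Delta V)_k$ has a closed walk of nonzero net length, then $B(k)$.
\end{lemma}

\begin{proof}
By the Erd\H{o}s--Rado theorem \cite{ER}, there is an ordinal $\lambda_k$ such that every $\kappa$-colouring of its $(k+1)$-element subsets has an infinite homogeneous set.
Let $V_k$ be the set of strictly increasing $(k+1)$-tuples in $\lambda_k$.
It has an arc from $(a_0,\dots,a_k)$ to $(a_1,\dots,a_{k+1})$ whenever $a_0<\dots<a_{k+1}$.
Any $k+2$ elements of a homogeneous set give an arc whose ends have the same colour.
So the sequence is $\kappa$-uncolourable.

Consider a closed walk in $V_k$ with $a$ forward and $b$ backward steps, where $a+b\le k$.
Each step deletes one entry of the tuple, so some entry of the initial tuple is never deleted.
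Its position changes by $b-a$ in total.
The walk is closed and the entries are distinct, so $a=b$.

Let $\mathsf{Walk}(a,b,x,y)$ be the relation in $\Set$ which says that there is a walk from $x$ to $y$ with $a$ forward and $b$ backward steps.
We have shown that $x\in V_k$, $\mathsf{Walk}(a,b,x,x)$ and $a<b$ together imply $k\le a+b$, and likewise with $b<a$.
Both implications transfer.

Internally, a walk from $x$ to $y$ with $a\in\NN$ forward and $b\in\NN$ backward steps satisfies $\mathsf{Walk}(\bar a,\bar b,x,y)$.
This follows by induction on the walk, using transfer at each step.
If the walk is closed and $a\neq b$, then $a<b$ or $b<a$, since the order of $\NN$ is trichotomous.
In both cases $k\le\overline{a+b}$.
\end{proof}

By a \emph{component} of $(\Delta V)_k$, we mean an equivalence class for the internal relation of being joined by a walk.

\begin{proof}[Proof of Theorem~\ref{thm:main}, $1\Rightarrow2$]
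Take $Y$ from Lemma~\ref{lem:frames}, then $\kappa$ from Lemma~\ref{lem:pigeon}, and then $V$ from Lemma~\ref{lem:shift}.
Let $J$ be the object of triples $(g,k,O)$ in which $g:c_g\to c_g$ is an automorphism, $k\in\Delta\omega$ satisfies $B(k)\to g=\id$, and $O$ is a component of $(\Delta V)_k$.
Define a family of presheaves over $J$ by
\[
F_{(g,k,O)}(c)=\bigl(O\times\CC(c,c_g)\bigr)/{\sim},
\]
where $(x,a)\sim(y,g^z\circ a)$ whenever there is a walk of net length $z$ from $x$ to $y$.
Walks can be concatenated and reversed, so $\sim$ is an equivalence relation.
The action is by precomposition.

For $x\in O$, the map $a\mapsto[x,a]$ is surjective, because $O$ is a component.
It is also injective.
Indeed, the net length $z$ of a closed walk is either zero, or it is nonzero, in which case $B(k)$ holds and $g=\id$.
In both cases $g^z=\id$.
Hence $[x,\id]$ is universal.
So $F\in\RC(\CC)(J)$, and there is a fibrewise injective $f:\Fr(F)\to Y$.

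Now let $g$ be an automorphism, and assume $B(k)\to g=\id$.
Each $x\in(\Delta V)_k$ gives a frame $t_x$ with universal element $[x,\id]$, lying over $g$, $k$ and the component of $x$.
By Lemma~\ref{lem:pigeon}, there is an arc $(x,y)$ with $f(t_x)=f(t_y)$.
Its ends lie in the same component, so $t_x=t_y$.
Therefore
\[
[y,\id]=[x,\id]=[y,g],
\]
and injectivity gives $g=\id$.
\end{proof}

\section{Applications}

\subsection{Small Complete Categories}
\label{sec:complete}

An indexed category over $\EE$ is \emph{complete} if its fibres have finite limits that are preserved by reindexing, and all reindexing functors have right adjoints that satisfy the Beck--Chevalley condition.
An internal category $\DD$ is \textbf{strongly complete} if $[\DD]$ is complete.
In that case, for every internal category $\mathbb{A}$ in any slice of $\EE$, the diagonal $\DD\to\DD^{\mathbb{A}}$ has an internal right adjoint.

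\begin{definition}
An \textbf{impredicative universe} is a class of families in $\EE$ such that:
\begin{enumerate}
\item it contains all monomorphisms and is closed under composition;
\item it is closed under dependent products along arbitrary morphisms of $\EE$;
\item it consists exactly of the pullbacks of one family $\El\to U$.
\end{enumerate}
\end{definition}

The third condition asks for a pullback over the given base, without passing to a cover.
It makes $[\Full(\El)]$ equivalent to the indexed full subcategory of the slices given by the class.
By the first two conditions, that subcategory is closed under finite limits and dependent products.
So $\Full(\El)$ is strongly complete.

Following \cite{HRR}, we call an object $M$ \textbf{discrete} if, internally, every function $u:\Delta2\to M$ is constant.
It is equivalent to require $u(0)=u(1)$ for all $u$: for $x\in\Delta2$, apply this condition to $y\mapsto u(\min(x,y))$ to get $u(0)=u(x)$.

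\begin{theorem}
\label{thm:universe}
In a tripos topos, let $\UU$ be the class of families whose fibres are, internally, discrete and Pitts-separated.
\begin{enumerate}
\item $\UU$ is an impredicative universe.
\item Every impredicative universe is contained in $\UU$.
\item A family belongs to $\UU$ if and only if it is a pullback of the family of hom-objects $\DD_1\to\DD_0\times\DD_0$ of some strongly complete internal category $\DD$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas.
The first adapts an argument of \cite{HRR} to arbitrary triposes.

\begin{lemma}
\label{lem:discrete}
If $p:M\to J$ has discrete fibres, then, internally, every $M_j$ is a quotient of a subobject of $\Delta\Sigma$.
\end{lemma}

\begin{proof}
Choose presentations $e:P\to J$ and $\mu:Q\to M$, with $P\subseteq\Delta S$ and $Q\subseteq\Delta W$.
Let $\varphi:S\times W\to\Sigma$ code the relation
\[
H(s,w)\ :\Longleftrightarrow\ s\in P\ \wedge\ w\in Q\ \wedge\ p(\mu w)=es .
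\]
Given $j$, take $s\in P$ with $es=j$.
The relation $\{(\varphi(s,w),\mu w)\mid H(s,w)\}$ from $\Delta\Sigma$ to $M_j$ is surjective.
It suffices to show that it is single-valued.

Assume $H(s,w)$ and $\varphi(s,w)=\varphi(s,w')$.
Let $\mathsf{sel}:W\times W\times2\to W$ be the function that returns its first argument at $0$ and its second at $1$.
By transfer, $\varphi(s,\mathsf{sel}(w,w',b))=\varphi(s,w)$ for all $b\in\Delta2$.
So $b\mapsto\mu(\mathsf{sel}(w,w',b))$ is a function $\Delta2\to M_j$.
It is constant, so $\mu w=\mu w'$.
\end{proof}

The second lemma takes the place of Freyd's cardinality argument.

\begin{lemma}
\label{lem:freyd}
Let $M\to J$ be a family and $Y$ an object.
Suppose that, for every $\pi:J'\to J$ and every family $X\to J'$, the exponential $(\pi^*M)^X$ in $\EE/J'$ has a fibrewise injective morphism to $Y$.
Then $M$ belongs to $\UU$.
\end{lemma}

\begin{proof}
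Let $\kappa$ be given by Lemma~\ref{lem:pigeon} for $Y$.

\emph{Discreteness.}
Take a set $S$ with $|S|>\kappa$, with an arc $(x,y)$ whenever $x\ne y$.
The constant sequence on this graph is $\kappa$-uncolourable.
Let $\delta:S\times S\to2$ be the characteristic function of the diagonal.
Let $f$ be a fibrewise injective morphism to $Y$ from the family $(M_j^{\Delta S})_{j\in J}$.
Given $u:\Delta2\to M_j$, put $\theta_x(z)=u(\delta(x,z))$ for $x,z\in\Delta S$.
By Lemma~\ref{lem:pigeon}, some arc $(x,y)$ satisfies $f(\theta_x)=f(\theta_y)$, and so $\theta_x=\theta_y$.
By transfer, $\delta(x,x)=1$ and $\delta(y,x)=0$.
Evaluating at $x$ gives $u(1)=u(0)$.

\emph{Separatedness.}
Take $V$ from Lemma~\ref{lem:shift}.
Let $J'$ be the object of tuples $(j,a,b,k,O)$ in which $a,b\in M_j$, the implication $B(k)\to a=b$ holds, and $O$ is a component of $(\Delta V)_k$.
Let $f$ be a fibrewise injective morphism to $Y$ from the family over $J'$ with fibres $M_j^O$.

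Fix $j,a,b,k$ as above.
For $x\in(\Delta V)_k$ with component $O$, define $\theta_x:O\to M_j$ by
\[
\theta_x(z)=
\begin{cases}
a&\text{if there is a walk of even net length from $x$ to $z$},\\
b&\text{if there is a walk of odd net length from $x$ to $z$}.
\end{cases}
\]
At least one case applies.
If both apply, there is a closed walk of nonzero net length, so $B(k)$ holds and $a=b$.
Thus $\theta_x$ is well defined, by unique choice.
By Lemma~\ref{lem:pigeon}, some arc $(x,y)$ satisfies $f(\theta_x)=f(\theta_y)$.
Its ends lie in the same component, so $\theta_x=\theta_y$.
Evaluating at $x$ gives $a=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universe}]
(1) The class $\UU$ is stable under pullback and contains the monomorphisms.
Discreteness and Pitts-separatedness pass to arbitrary products, because equality of functions is pointwise.
They pass to dependent sums, by applying the condition first to the first component and then to the second.

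It remains to find the family $\El\to U$.
Let $\CC$ be the internal full subcategory whose objects are the partial equivalence relations on $\Delta\Sigma$ with a discrete and Pitts-separated quotient.
By Lemma~\ref{lem:discrete} and Example~\ref{ex:full}, $\RC(\CC)$ is equivalent to the indexed category of the families in $\UU$.
The hom-objects of $\CC$ are Pitts-separated, so Theorem~\ref{thm:main} shows that this indexed category is equivalent to some $[\DD]$.
Let $\El\to\DD_0$ be the family that corresponds to the identity of $\DD_0$.
Then $\UU$ consists of the pullbacks of $\El$.

(2) Let $M$ belong to an impredicative universe with generic family $\El'\to U'$.
Every exponential $(\pi^*M)^X$ belongs to that universe, so it has a fibrewise injective morphism to $\El'$.
Apply Lemma~\ref{lem:freyd}.

(3) Every $M$ in $\UU$ is the family of hom-objects from $1$ to $M_j$ in the strongly complete category $\Full(\El)$.
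Conversely, let $\DD$ be strongly complete, and take $(c,c'):J'\to\DD_0\times\DD_0$ and $\xi:X\to J'$.
Put $c''=\prod_\xi\xi^*c'$ in $[\DD](J')$.
For every $K\to J'$, adjointness and the Beck--Chevalley condition give a natural bijection between morphisms $c\to c''$ over $K$ and morphisms $c\to c'$ over $K\times_{J'}X$.
Hence $\DD(c,c')^X\cong\DD(c,c'')$ in $\EE/J'$.
The right-hand side is a pullback of $\DD_1$, so Lemma~\ref{lem:freyd} applies with $Y=\DD_1$.
\end{proof}

If $\Delta$ preserves the coproduct $1+1$, as it does for sheaves on a locale, then discrete objects are subterminal.
In that case, Theorem~\ref{thm:universe} reduces to Freyd's theorem that small complete categories are preorders.
Realizability topoi behave differently.

\begin{corollary}
\label{cor:hyland}
Every realizability topos $\RT(A)$ as in Example~\ref{ex:rt} has an impredicative universe that contains all modest sets, and in particular $\NN$.
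Hence it contains a strongly complete internal category that is not a preorder.
\end{corollary}

\begin{proof}
Every global element of $\Delta\omega$ lies in $B$, so $B$ is $\neg\neg$-dense.
Hence $\neg\neg$-stable propositions are Pitts-closed, and assemblies are Pitts-separated.
Let $M$ be modest.
The exponential $M^{\Delta2}$ is the assembly of realizable functions $\Delta2\to M$.
These functions are constant, because $0$ and $1$ share a realizer.
So the evaluations at $0$ and $1$ are equal morphisms $M^{\Delta2}\to M$, and $M$ is discrete.
Thus $M\to1$ belongs to $\UU$.
The strongly complete category $\Full(\El)$ is not a preorder, because $\NN$ has distinct endomorphisms.
\end{proof}

\begin{remark}
The existence statement alone has a short proof, which we give for the effective topos.
Let $p:M\to J$ have discrete and $\neg\neg$-separated fibres.
The fibre over a global element of $J$ is a modest set \cite{HRR}, so $\Gamma p$ has countable fibres.
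Choose a function $\nu:\Gamma M\to\omega$ that is injective on each of them.
The unit $M\to\Delta\Gamma M$ identifies $x$ and $y$ exactly when $\neg\neg(x=y)$.
Since $(\Gamma p,\nu)$ is injective, the composite of the unit with $\Delta\nu$ is a fibrewise injective morphism $M\to\Delta\omega$.
Hence $p$ is a pullback of the tautological family over the object of \emph{discrete subsets of $\Delta\omega$}.
That family itself has discrete and $\neg\neg$-separated fibres, and the closure properties hold as in Theorem~\ref{thm:universe}.
So the internal full subcategory on the discrete subsets of $\Delta\omega$ is strongly complete.
\end{remark}

We can also say exactly when weak completeness can be improved to strong completeness.

\begin{corollary}
Let $\CC$ be an internal category in a tripos topos such that $\RC(\CC)$ is complete.
Then $\CC$ has a weak equivalence to a strongly complete internal category if and only if its hom-objects are Pitts-separated.
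\end{corollary}

\begin{proof}
If the hom-objects are Pitts-separated, then $\RC(\CC)\simeq[\DD]$ by Theorem~\ref{thm:main}, and $\DD$ is strongly complete.
The converse follows from Theorem~\ref{thm:universe}(3), since weak equivalences are fully faithful.
\end{proof}

\subsection{The Axiom of Stack Completions}
\label{sec:asc}

For a proposition $q$, let $2_q$ be the quotient of $1+1$ in which the two elements are identified exactly when $q$ holds.
Let $\mathbb{Q}$ be the internal full subcategory on the family $(2_q)_{q\in\Omega}$.

\begin{theorem}
\label{thm:asc}
For a tripos topos, the following are equivalent:
\begin{enumerate}
\item every internal category has a small Rezk completion;
\item $\mathbb{Q}$ has a small Rezk completion;
\item $\NN$ is cofinal in $\Delta\omega$, that is, $B=\Delta\omega$.
\end{enumerate}
Moreover, a subtopos satisfies the first condition if and only if $B\subseteq\Delta\omega$ is dense for its local operator.
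\end{theorem}

\begin{proof}
Clearly $1$ implies $2$.
Assume $2$, and let $g$ be the automorphism of $2_{B(k)}$ that exchanges the two generators.
Then $g=\id$ is equivalent to $B(k)$, so $B(k)$ is Pitts-closed by Theorem~\ref{thm:main}.
From $B(k)\to B(k)$ we obtain $B(k)$, which proves $3$.
If $3$ holds, then every proposition is Pitts-closed, and Theorem~\ref{thm:main} gives $1$.

Let $a$ be the sheafification functor of a subtopos.
It preserves finite limits and epimorphisms, and every subobject of $aX$ is the sheafification of a subobject of $X$.
So the subtopos, together with $a\Delta$, is a tripos topos.
Since $a$ also preserves $\NN$, the analogue of $B$ in the subtopos is $aB$.
This is all of $a\Delta\omega$ exactly when $B$ is dense.
\end{proof}

\begin{corollary}
\label{cor:fail}
The axiom of stack completions fails in every realizability topos $\RT(A)$ as in Example~\ref{ex:rt}.
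Moreover, no impredicative universe in $\RT(A)$ contains the family $(2_q)_{q\in\Omega}$.
The largest subtopos of the effective topos that satisfies the axiom is the one defined by Pitts' operator.
\end{corollary}

\begin{proof}
All elements of $\Delta\omega$ have the same realizers.
So a realizer of $\forall k.\,B(k)$ would produce a single numeral that bounds every $k\in\omega$, which is impossible.
Hence $B\ne\Delta\omega$, and the family $(2_{B(k)})_{k\in\Delta\omega}$ is not fibrewise Pitts-separated.
The claims follow from Theorems~\ref{thm:asc} and~\ref{thm:universe}.
\end{proof}

\section{Related Work}

Hyland \cite{Hyland} and Hyland, Robinson and Rosolini \cite{HRR} developed the completeness properties of the modest sets and the discrete objects, building on ideas of Moggi and Freyd.
The description of these objects by orthogonality to $\Delta2$, their closure under products, and the bound on their size come from that work.
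Robinson \cite{Robinson} compares the resulting notions of completeness.
Strong completeness was known over the category of assemblies, which is not a topos.
Pitts \cite{Pitts87} constructed topoi with internal full subcategories that are closed under the products needed for polymorphism, which is less than closure under all products.

What Theorem~\ref{thm:universe} adds is a family that classifies, over every base, all the fibrewise discrete and Pitts-separated families.
By Corollary~\ref{cor:fail}, no such result can hold for a class that contains all families of subquotients of $\NN$.

Joyal and Tierney \cite{JT} obtain small stack completions in Grothendieck topoi as fibrant replacements.
For sheaves on a locale we have $\Delta\omega=\NN$, and Theorem~\ref{thm:asc} gives another proof of smallness in that case.

Pitts' operator has been studied from the viewpoint of computability \cite{LvO}.
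Van Oosten \cite{vO14} showed that the functions on the natural numbers in the corresponding subtopos are the hyperarithmetical ones.
Corollary~\ref{cor:fail} characterizes the same subtopos in purely categorical terms.

The combinatorial content of Lemma~\ref{lem:shift} is classical \cite{ER,EH}.
The replacement of a walk by a zigzag of fixed shape in Lemma~\ref{lem:colour} adapts a device used for digraphs without sources and sinks; see \cite{BKN}.

\section{Conclusion}

\paragraph{Conclusion.}
In a tripos topos, the size of the Rezk completion is governed by a single separation condition on automorphisms.
In realizability topoi, the modest sets satisfy this condition and the quotients of a two-element set do not.
As a result, these topoi refute the axiom of stack completions, and yet they contain strongly complete small categories that are not preorders.
In particular, a topos can have a universe that contains $\NN$ and all propositions and is closed under arbitrary dependent products, with these operations given by morphisms on codes.

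\paragraph{Future Directions.}
Our proofs use the axiom of choice in $\Set$.
We do not know which fragment of it is needed, and this matters for the constructive setting of \cite{WW}.
It is also natural to ask for the analogue of Theorem~\ref{thm:main} for bicategories and higher stacks.
Finally, we leave open whether some topos satisfies the axiom of stack completions and also contains a small complete category that is not a preorder.

\end{document}
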